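\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\wl}{\mbox{Weak\/$L^1$}}
\newcommand{\ol}{\overline}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Universality of the envelopes of Weak\/$L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W(\mu)$ be the normed envelope of $\wl(\mu)$. For every non-atomic measure $\mu$, we show that $W(\mu)$, its completion, and the whole quotient $\ell^\infty(\ell^\infty(L^1(\mu)))/c_0(\ell^\infty(L^1(\mu)))$ embed lattice isometrically in one another. Leung proved this for Lebesgue measure on $[0,1]$, with a proper sublattice in place of the quotient. The normed envelope $W$ of $\wl[0,1]$ contains $\ell^\infty(L^1)$ and every Banach lattice of density at most $\aleph_1$. Whether it contains the dual of every separable Banach lattice as a sublattice is independent of ZFC. The Banach envelope of Weak\/$\ell^1$ also contains every Banach lattice of density at most $\aleph_1$.
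\end{abstract}

\maketitle

Given a measure space $(\Om,\Sigma,\mu)$, denote by $\wl(\mu)$ the vector lattice of classes of real measurable functions $f$ with
\[ q(f)=\sup_{c>0}c\,\mu\{|f|>c\}<\infty . \]
The gauge $\rho$ of the convex hull of $\{f:q(f)\le1\}$ is a lattice seminorm, and is the largest seminorm dominated by $q$. Its null space $N$ is a lattice ideal. The normed lattice $W(\mu)=(\wl(\mu)/N,\rho)$ is called the normed envelope of $\wl(\mu)$, and its completion $\ol{W(\mu)}$ the Banach envelope. For an interval $I=[a,b]$ of length $|I|$, put
\[ P_If=f\chi_{\{e^a\le|f|\le e^b\}}. \]
Cwikel and Fefferman \cite{CF1,CF2} proved that, when $\mu$ is non-atomic,
\begin{equation}\label{CF}
\rho(f)=\lim_{n\to\infty}\ \sup_{|I|\ge n}\frac{\|P_If\|_1}{|I|},\qquad f\in\wl(\mu).
\end{equation}
We compare the two envelopes with the Banach lattice
\[ X(\mu)=\ell^\infty(\ell^\infty(L^1(\mu)))/c_0(\ell^\infty(L^1(\mu))). \]
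For Lebesgue measure $\lam$ on $[0,1]$ we write simply $W$, $\ol W$, $X$ and $L^1$. Throughout, an \emph{embedding} is an isometric lattice isomorphism onto a sublattice, and $E\emb F$ means that $E$ embeds in $F$.

The separable order continuous Banach lattices were embedded in $\ol W$ by Peck and Talagrand \cite{PT}. Lotz and Peck \cite{LP} embedded a class of sublattices of $\ell^\infty(L^1)$ which includes a copy of every separable Banach lattice. The closest work to ours is that of Leung \cite{L}, who proved that $W$, $\ol W$ and a sublattice $G$ of $X$ embed in one another. The elements of $G$ are represented by arrays $(g_{ij})$ with $\|g_{ij}\|_\infty=O(M_{ij})$, for a prescribed array of numbers $(M_{ij})$; in particular, $G$ is not dense in $X$. He went on to embed the rearrangement invariant spaces in $W$, and to show that the dual of each separable Banach lattice is order isometric to a subspace of $W$.

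Our main result, Theorem \ref{main}, removes both the bound on $\|g_{ij}\|_\infty$ and the restriction on the measure: $W(\mu)$, $\ol{W(\mu)}$ and all of $X(\mu)$ embed in one another for every non-atomic $\mu$, which need be neither separable nor $\sigma$-finite. We also show that $\ol{W(\mu)}$ and $X(\mu)$ are not lattice isomorphic. In \S2 we embed function spaces without rearrangement invariance, and all Banach lattices of density at most $\aleph_1$. Under the continuum hypothesis (CH), this determines exactly which Banach lattices embed in $W$. In \S3 we show that ZFC does not decide whether Leung's order isometries can always be replaced by embeddings. Counting measure is treated in \S4.

An element of $\ell^\infty(\ell^\infty(L^1(\mu)))$ is written $g=(g_{ij})$, and $Q$ is the quotient map onto $X(\mu)$. Thus
\[ \|g\|=\sup_{i,j}\|g_{ij}\|_1,\qquad \|Qg\|=\limsup_i\sup_j\|g_{ij}\|_1 . \]
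When $\mu$ is counting measure on $\N$, we denote $X(\mu)$ by $X_d$. The number of elements of a set $A$ is $\#A$, and $\mathfrak c=2^{\aleph_0}$. Standard facts on Banach lattices, including Kakutani's representation of $AL$-spaces, are in \cite{LT,S}.

\section{The spaces $W(\mu)$, $\ol{W(\mu)}$ and $X(\mu)$}

The truncations $P_I$ are not linear, but the error is bounded independently of the length of $I$. This observation goes back to Kupka and Peck \cite[Key Lemma 2.3]{KP}. We need a pointwise version, valid for any measure. For $u\ge0$ and $I=[a,b]$, let
\[ D_Iu=e^a\chi_{\{u\ge e^a\}}+e^b\chi_{\{u\ge e^b\}}. \]
Each of the two summands has $L^1$-norm at most $q(u)$.

\begin{lem}\label{trunc}
Let $\al\in\R$, and suppose that $|f|$, $|f'|$ and $|\al f+f'|$ are all at most $u$. Then
\[ |P_I(\al f+f')-\al P_If-P_If'|\le(2+|\al|)D_Iu . \]
\end{lem}

\begin{proof}
Let $A=\{e^a\le u\le e^b\}$. Since multiplication by $\chi_A$ is linear, it is enough to show that $|P_Ih-h\chi_A|\le D_Iu$ whenever $|h|\le u$. The left side vanishes except where exactly one of $|h|$ and $u$ lies in $[e^a,e^b]$, and there it equals $|h|$. At such a point, either $|h|<e^a\le u$ or $|h|\le e^b<u$.
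\end{proof}

For the rest of this section, $\mu$ is non-atomic. The first embedding is obtained by the argument of \cite[Theorem 4]{L}.

\begin{prop}\label{easy}
$\ol{W(\mu)}\emb X(\mu)$.
\end{prop}

\begin{proof}
We may let the index $j$ run over $\Z$. For $f\in\wl(\mu)$ and $I=[a,b]$,
\[ \|P_If\|_1\le e^a\mu\{|f|\ge e^a\}+\int_{e^a}^{e^b}\mu\{|f|>c\}\,dc\le(1+|I|)q(f). \]
Hence $Lf=Q\bigl((i^{-1}P_{[j,j+i]}f)_{ij}\bigr)$ is defined, and $L|f|=|Lf|$. By Lemma \ref{trunc}, the error in linearity in the $(i,j)$ entry has norm $O(1/i)$, uniformly in $j$. So $L$ is linear. Every interval $I$ lies in some $[j,j+i]$ with $i\le|I|+2$, and therefore (\ref{CF}) gives $\|Lf\|=\rho(f)$. Now pass to the quotient by $N$, and extend by continuity.
\end{proof}

For the opposite direction, we first change the measure space. Take a maximal family of sets of finite positive measure with pairwise null intersections. Up to a null set, any $\sigma$-finite set is covered by countably many of them. As functions in $\wl(\mu)$ have $\sigma$-finite support, we may assume that $\mu$ is a direct sum of finite non-atomic measures. By Maharam's theorem \cite{M}, the measure algebra of each summand is isomorphic, with preservation of measure, to that of its product with $\lam$. Let $\nu$ be the measure on the disjoint union of the spaces
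\[ \Om_k=\Om\times(0,2^{-k}),\qquad k\in\N, \]
which is the product measure on each $\Om_k$, products being formed summand by summand. Since $\sum2^{-k}=1$, the spaces $W(\mu)$ and $W(\nu)$ are isometrically lattice isomorphic.

Fix a sequence $(i_k,j_k)$ in which every element of $\N\times\N$ occurs infinitely often. Define $I_k=[a_k,b_k]$ by
\[ a_1=1,\qquad b_k=a_k+i_k,\qquad a_{k+1}=b_k+k . \]
Note that $a_k\ge k$. A measurable function $h$ is called a \emph{$k$-block} if it vanishes off $\Om_k$ and $P_{I_k}h=h$. Sums of blocks are taken pointwise. The next lemma plays the part of \cite[Lemma 1]{L}.

\begin{lem}\label{blocks}
For each $k$, let $h_k$ be a $k$-block.
\begin{enumerate}
\item[(a)] $q(\sum_{k\ge K}h_k)\le(1+2e^{-K})\sup_kq(h_k)$ for all $K\in\N$.
\item[(b)] An interval $J$ meets at most $1+\sqrt{2|J|}$ of the intervals $I_k$.
\item[(c)] If $\sup_k\|h_k\|_1<\infty$, then $\sum_kh_k\in N$.
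\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $C=\sup_kq(h_k)$ and $h=\sum_{k\ge K}h_k$. The support of $h_k$ has measure at most $Ce^{-a_k}$. Given $c>0$, let $m\ge K$ be least with $e^{b_m}>c$. Since $a_k\ge b_m+k-1$ for $k>m$,
\[ c\,\nu\{|h|>c\}\le C+C\sum_{k>m}e^{b_m-a_k}\le C(1+2e^{-K}). \]

(b) If $J$ meets $n$ of the intervals, it contains $n-1$ of the gaps between them. The lengths of the gaps are distinct positive integers, so $|J|\ge n(n-1)/2$.

(c) Let $h=\sum h_k$. As $q\le\|\cdot\|_1$, part (a) shows that $h\in\wl(\nu)$. By (b), $\|P_Jh\|_1\le(1+\sqrt{2|J|})\sup_k\|h_k\|_1$. Thus $\rho(h)=0$ by (\ref{CF}).
\end{proof}

Like Lotz and Peck \cite{LP} and Leung \cite{L}, we pass from $L^1$ to \wl\ by means of the functions $v(\om)/s$. In \cite{L}, these are restricted to sets chosen in advance. That gives a linear map, but it requires separability and a bound on $\|v\|_\infty$. Here each function is cut off according to its own values. The resulting map is linear only modulo $N$, which is sufficient.

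\begin{thm}\label{main}
Let $\mu$ be any non-atomic measure. Then $X(\mu)\emb W(\mu)$. Consequently, each of $X(\mu)$, $W(\mu)$ and $\ol{W(\mu)}$ embeds in the other two.
\end{thm}

\begin{proof}
For $v\in L^1(\mu)$, let $V_kv(\om,s)=v(\om)/s$ on $\Om_k$, and $V_kv=0$ elsewhere. Then $V_k$ is a lattice homomorphism, and $q(V_kv)\le\|v\|_1$ by Fubini's theorem. For $g\in\ell^\infty(\ell^\infty(L^1(\mu)))$, set
\[ S_kg=P_{I_k}V_kg_{i_kj_k},\qquad Sg=\sum_kS_kg . \]
Each $S_kg$ is a $k$-block with $q(S_kg)\le\|g\|$, so $Sg\in\wl(\nu)$ by Lemma \ref{blocks}(a). Let $Tg=Sg+N$. Clearly $T|g|=|Tg|$.

To see that $T$ is linear, take arrays $g,g'$ and $\al\in\R$, and let
\[ u_k=V_k\bigl((1+|\al|)|g_{i_kj_k}|+|g'_{i_kj_k}|\bigr). \]
Then $\sup_kq(u_k)<\infty$, and Lemma \ref{trunc} gives
\begin{equation}\label{error}
|S_k(\al g+g')-\al S_kg-S_kg'|\le(2+|\al|)D_{I_k}u_k .
\end{equation}
The function $D_{I_k}u_k$ is the sum of two $k$-blocks, each of $L^1$-norm at most $q(u_k)$. Hence $\sum_kD_{I_k}u_k\in N$ by Lemma \ref{blocks}(c). As $N$ is an ideal, $T(\al g+g')=\al Tg+Tg'$.

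Next we estimate the norm. Write $v=g_{i_kj_k}$. If $v(\om)\ne0$, then $S_kg(\om,s)\neq0$ exactly when
\[ s\in(0,2^{-k})\cap\bigl[\,|v(\om)|e^{-b_k},\ |v(\om)|e^{-a_k}\bigr]. \]
The integral of $1/s$ over this set is at most $i_k$, and it equals $i_k$ if $|v(\om)|\le2^{-k}e^{a_k}$. Since $a_k\ge k$,
\begin{equation}\label{mass}
i_k\int_{\{|v|\le(e/2)^k\}}|v|\,d\mu\le\|S_kg\|_1\le i_k\|v\|_1 .
\end{equation}
In particular, $S_kg$ is integrable, and so belongs to $N$ by (\ref{CF}). Thus, for every $K$,
\[ \rho(Sg)=\rho\Bigl(\sum_{k\ge K}S_kg\Bigr)\le q\Bigl(\sum_{k\ge K}S_kg\Bigr)\le(1+2e^{-K})\|g\| . \]
It follows that $\|T\|\le1$.

If $g_{ij}=0$ for all $i>i_0$, then $\|S_kg\|_1\le i_0\|g\|$ for all $k$ by (\ref{mass}), and $Tg=0$ by Lemma \ref{blocks}(c). Such arrays are dense in $c_0(\ell^\infty(L^1(\mu)))$. Therefore $T=RQ$, where $R:X(\mu)\to W(\nu)$ is a lattice homomorphism of norm at most $1$.

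Finally, fix $g$ and $(i,j)$, and let $k\to\infty$ through the indices with $(i_k,j_k)=(i,j)$. For these, $|I_k|=i$ and $P_{I_k}Sg=S_kg$. By (\ref{mass}), $\|P_{I_k}Sg\|_1/|I_k|\to\|g_{ij}\|_1$. Hence
\[ \sup_{|I|\ge i}\frac{\|P_ISg\|_1}{|I|}\ge\sup_j\|g_{ij}\|_1\qquad\text{for all } i. \]
By (\ref{CF}), $\rho(Sg)\ge\|Qg\|$. So $R$ is an embedding. The last assertion follows from Proposition \ref{easy}.
\end{proof}

Mutual embeddability cannot be strengthened to lattice isomorphism.

\begin{prop}
Suppose that $L^1(\mu)\ne\{0\}$. Every norm bounded increasing sequence of positive elements of $X(\mu)$ has an upper bound, while this fails in $\ol{W(\mu)}$. Hence the two spaces are not lattice isomorphic.
\end{prop}

\begin{proof}
Let $0\le x_1\le x_2\le\cdots$ in $X(\mu)$, with $\|x_n\|<C$. Choose representatives $0\le g^1\le g^2\le\cdots$, and integers $r_1<r_2<\cdots$ such that $\sup_j\|g^n_{ij}\|_1<C$ for $i\ge r_n$. Put $g_{ij}=g^n_{ij}$ for $r_n\le i<r_{n+1}$, and $g_{ij}=0$ for $i<r_1$. Then $Qg\ge x_n$ for all $n$.

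For the second statement, consider only those $k$ with $\nu(\Om_k)>e^{-k}$. This excludes finitely many indices. Write $m=j_k$, and let $c_{kl}=e^{a_k+ml}$ for the integers $1\le l\le i_k/m$. Since $\sum_lm/c_{kl}\le e^{-k}$, there are disjoint sets $A_{kl}\subseteq\Om_k$ with $\nu(A_{kl})=m/c_{kl}$. The $k$-block $h_k=\sum_lc_{kl}\chi_{A_{kl}}$ satisfies $q(h_k)\le2m$, and $\|P_Jh_k\|_1\le|J\cap I_k|+m$ for every interval $J$. By Lemma \ref{blocks}, the increasing sequence $f_n=\sum_{k:\,j_k\le n}h_k$ lies in $\wl(\nu)$, and
\[ \|P_Jf_n\|_1\le|J|+n(1+\sqrt{2|J|}). \]
Thus $\rho(f_n)\le1$.

Suppose that $z\in\ol{W(\nu)}$ dominates every $f_n+N$. Choose $0\le f\in\wl(\nu)$ whose class is at distance less than $1/4$ from $z$. Then $\rho((f_n-f)^+)<1/4$ for all $n$. Fix $m\in\N$ with $m\ge4q(f)$. If $j_k=m$, then $\nu\{f>c_{kl}/2\}\le\nu(A_{kl})/2$. So on at least half of $A_{kl}$, the function $(f_m-f)^+$ takes values in $[c_{kl}/2,c_{kl}]\subseteq[e^{a_k},e^{b_k}]$. Hence
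\[ \bigl\|P_{I_k}\bigl((f_m-f)^+\bigr)\bigr\|_1\ge\frac m4\Bigl\lfloor\frac{i_k}m\Bigr\rfloor . \]
Since $i_k=|I_k|$ can be arbitrarily large, $\rho((f_m-f)^+)\ge1/4$, a contradiction.
\end{proof}

\section{Function spaces and lattices of density $\aleph_1$}

Let $E$ be a K\"othe function space over a $\sigma$-finite measure $\eta$ \cite[Definition 1.b.17]{LT}. Let $B$ be the set of measurable $h\ge0$ such that $\int|f|h\,d\eta\le\|f\|$ for all $f\in E$. We say that $E$ is \emph{normed by integrals} if $\|f\|=\sup_{h\in B}\int|f|h\,d\eta$ for all $f\in E$. Spaces with the Fatou property are normed by integrals, and so are rearrangement invariant spaces in the sense of \cite{LT}. The following corollary therefore contains \cite[Theorem 7]{L}.

\begin{cor}\label{kothe}
The space $\ell^\infty(L^1)$ embeds in $W$. If $L^1(\eta)$ is separable, so does every K\"othe function space over $\eta$ which is normed by integrals.
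\end{cor}

\begin{proof}
The arrays $(g_{ij})$ which do not depend on $i$ give a copy of $\ell^\infty(L^1)$ in $X$, and Theorem \ref{main} applies. For the second statement, note that $B$ is separable for convergence in measure with respect to a finite measure equivalent to $\eta$. Let $(h_j)$ be dense in $B$. Each $h\in B$ is the almost everywhere limit of a sequence taken from $\{h_j\}$, so $\|f\|=\sup_j\|fh_j\|_1$ by Fatou's lemma. Thus $f\mapsto(fh_j)$ embeds $E$ in $\ell^\infty(L^1(\eta))$, and $L^1(\eta)\emb L^1$.
\end{proof}

We turn to an analogue of Parovi\v cenko's theorem \cite{Pa}, by which every Boolean algebra of cardinality at most $\aleph_1$ is isomorphic to a subalgebra of $\mathcal P(\N)/\mathrm{fin}$. Results of this kind for reduced products can be derived from their countable saturation, proved for metric structures by Farah and Shelah \cite{FS}. We give a direct argument. It combines a standard coherent system of finite subsets of $\om_1$ with the finite types of Ehrenfeucht and Fra\"\i ss\'e.

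\begin{lem}\label{coherent}
There are sets of ordinals $F_n(\al)$, $n\in\N$, $\al<\om_1$, such that $\al\in F_n(\al)\subseteq[0,\al]$, $\#F_n(\al)\le n$, and, whenever $\beta<\al$,
\[ F_n(\al)\cap[0,\beta]=F_n(\beta)\qquad\text{for all large } n. \]
\end{lem}

\begin{proof}
We use induction on $\al$, requiring in addition that $\#F_n(\al)/n\to0$. Let $F_n(0)=\{0\}$. If $\al>0$, take $\al_1\le\al_2\le\cdots<\al$ so that each $\beta<\al$ is at most some $\al_k$. Choose $n_1<n_2<\cdots$ such that, for $n\ge n_k$ and $l\le k$,
\[ \#F_n(\al_k)+1\le n/k\quad\text{and}\quad F_n(\al_k)\cap[0,\al_l]=F_n(\al_l). \]
Put $F_n(\al)=F_n(\al_k)\cup\{\al\}$ for $n_k\le n<n_{k+1}$, and $F_n(\al)=\{\al\}$ for $n<n_1$. The conditions on size hold, and $F_n(\al)\cap[0,\al_l]=F_n(\al_l)$ for $n\ge n_l$. The identity for $\beta\le\al_l$ now follows from the inductive hypothesis.
\end{proof}

Denote by $D^{\le n}$ the set of sequences in $D$ of length at most $n$, including the empty one. The sequence $s$ followed by $x$ is written $s^\frown x$.

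\begin{lem}\label{types}
Let $c$ map $D^{\le n}$ into a finite set. There is a length preserving map $\pi:D^{\le n}\to D^{\le n}$ with finite range such that $c\circ\pi=c$, and $\pi(s)$ is an initial segment of $\pi(s')$ whenever $s$ is an initial segment of $s'$.
\end{lem}

\begin{proof}
Let $t(s)=c(s)$ if $s$ has length $n$. For shorter $s$ define, by downward induction on the length,
\[ t(s)=\bigl(c(s),\ \{t(s^\frown x):x\in D\}\bigr). \]
Then $t$ takes finitely many values. For each $s$ of length less than $n$ and each $\tau\in\{t(s^\frown x):x\in D\}$, fix $y(s,\tau)\in D$ with $t(s^\frown y(s,\tau))=\tau$. Let $\pi$ fix the empty sequence, and put
\[ \pi(s^\frown x)=\pi(s)^\frown y\bigl(\pi(s),t(s^\frown x)\bigr). \]
By induction on the length, this is well defined and $t(\pi(s))=t(s)$. Hence $c\circ\pi=c$. Each sequence in the range has only finitely many one-term extensions in the range, so the range is finite.
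\end{proof}

\begin{thm}\label{aleph}
Every Banach lattice $E$ of density at most $\aleph_1$ embeds in $X_d$, and hence in $W$.
\end{thm}

\begin{proof}
For $x,y,z$ in a Banach lattice, consider the three numbers
\begin{equation}\label{three}
\|x\|,\qquad\|x+y-z\|,\qquad\bigl\||x|-y\bigr\| .
\end{equation}
We first claim that, for a finite set $A\subseteq E$ and $\ep>0$, there is a map $\theta:A\to\ell^\infty(\ell^1)$ which changes these numbers by at most $\ep$, for all $x,y,z\in A$. Indeed, there are positive functionals $x'_j$ such that $\|x\|=\sup_jx'_j(|x|)$ on the separable sublattice generated by $A$. Kakutani's theorem gives lattice homomorphisms $R_j$ from this sublattice into $L^1$-spaces, with $\|R_jx\|=x'_j(|x|)$. For each $j$, approximate the functions $R_jx$, $x\in A$, within $\ep/3$ by integrable simple functions $\theta_j(x)$. These lie in a finite dimensional sublattice, which embeds in $\ell^1$. Then $\theta=(\theta_j)$ is as claimed.

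Enlarging $E$, we may assume that its density is $\aleph_1$. Let $D=\{x_\al:\al<\om_1\}$, enumerated without repetition, be a dense $\mathbb Q$-linear subspace closed under the modulus. For $s=(y_1,\dots,y_m)\in D^{\le n}$, let $c_n(s)$ be the list of the integers $\lfloor n\min\{n,r\}\rfloor$, where $r$ runs in a fixed order through the numbers (\ref{three}) for all triples $(y_a,y_b,y_d)$, $a,b,d\le m$. The map $c_n$ has finite range. Let $\pi_n$ be given by Lemma \ref{types}.

Let $s_n(\al)$ be the sequence $(x_\beta)_{\beta\in F_n(\al)}$, in increasing order of the indices, and let $\phi_n(x_\al)$ be the last term of $\pi_n(s_n(\al))$. Then $\phi_n(D)$ is finite. Given $\al,\beta,\gamma<\om_1$, choose a countable ordinal $\delta$ larger than all three. By Lemma \ref{coherent}, for large $n$ the sequences $s_n(\al)$, $s_n(\beta)$, $s_n(\gamma)$ are initial segments of $s_n(\delta)$. So $\phi_n(x_\al),\phi_n(x_\beta),\phi_n(x_\gamma)$ occupy the same positions in $\pi_n(s_n(\delta))$ as $x_\al,x_\beta,x_\gamma$ do in $s_n(\delta)$. Since $c_n\circ\pi_n=c_n$, for large $n$ the numbers (\ref{three}) for these two triples differ by at most $1/n$.

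Let $\psi_n:D\to\ell^\infty(\ell^1)$ be $\phi_n$ followed by the map of the claim, with $A=\phi_n(D)$ and $\ep=1/n$. For all $x,y\in D$, we obtain
\begin{gather*}
\|\psi_n(x)\|\to\|x\|,\qquad \|\psi_n(x)+\psi_n(y)-\psi_n(x+y)\|\to0,\\
\bigl\||\psi_n(x)|-\psi_n(|x|)\bigr\|\to0 .
\end{gather*}
Thus $x\mapsto Q((\psi_n(x))_n)$ is an additive map from $D$ into $X_d$ which preserves norm and modulus. It extends by continuity to an embedding of $E$. Finally, $\ell^1\emb L^1$, so $X_d\emb X\emb W$ by Theorem \ref{main}.
\end{proof}

Since $W$ has cardinality $\mathfrak c$, we obtain the following.

\begin{cor}\label{CH}
Assume CH. A Banach lattice embeds in $W$ if and only if its density is at most $\mathfrak c$.
\end{cor}

\section{Dual lattices}

An \emph{order isometry} is a linear isometry $T$ for which $Tx\ge0$ is equivalent to $x\ge0$. It need not preserve the lattice operations. For a separable Banach lattice $E$, Lotz and Peck \cite{LP} found an order isometry from $E'$ into $\ol W$ when $E'$ has a weak order unit, and Leung \cite[Theorem 17]{L} found one in general. Under the hypothesis of Lotz and Peck, Theorem \ref{main} gives an embedding. The representation of $E'$ in the proof is in essence theirs; compare \cite[Lemma 16]{L}.

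\begin{prop}\label{unit}
If $E$ is a separable Banach lattice and $E'$ has a weak order unit $e'$, then $E'\emb W$.
\end{prop}

\begin{proof}
Let $(x_n)$ be dense in the positive part of the unit ball of $E$, and put $p_n(x')=|x'|(x_n)$. Then $\|x'\|=\sup_np_n(x')$, and the completion $Y_n$ of $(E'/\ker p_n,p_n)$ is an $AL$-space. Separable $AL$-spaces embed in $L^1$. By Corollary \ref{kothe}, it is therefore enough to show that each $Y_n$ is separable.

If $x'\ge0$, then $x'\wedge ke'$ increases to $x'$, and converges to it weak$^*$. So the ideal generated by $e'$ is $p_n$-dense in $E'$. By Kakutani's theorem, there is a lattice homomorphism $R:E\to L^1(\eta)$ with dense range such that $\|Rx\|_1=e'(|x|)$. Here $L^1(\eta)$ is separable, and we may take $\eta$ finite. The adjoint $R'$ is an order isomorphism from $L^\infty(\eta)$ onto the ideal generated by $e'$, and $p_n(R'h)=\int|h|\,Rx_n\,d\eta$. Hence this ideal is $p_n$-separable.
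\end{proof}

Whether the weak order unit can be dispensed with depends on the axioms of set theory. By a \emph{Cohen model} we mean a model obtained by adding $\kappa\ge\aleph_2$ Cohen reals to a model of CH. We use the following special case of a lemma of Brech and Koszmider \cite[Lemma 3.1]{BK}. They applied it to show that, in such a model, $\ell^\infty/c_0$ contains no isomorphic copy of $\ell^\infty(c_0(\om_2))$.

\begin{lem}[Brech and Koszmider]\label{BK}
The following holds in every Cohen model. Let $A_{n\al}$, $n\in\N$, $\al<\om_2$, be infinite subsets of a countable set $\Delta$. For each $\sigma:\N\to\om_2$, let $B_\sigma\subseteq\Delta$ be such that $A_{n\sigma(n)}\setminus B_\sigma$ is finite for all $n$. Then there are $\sigma$ and $\tau$ such that $\sigma(n)\ne\tau(n)$ for all $n$, and $B_\sigma\cap B_\tau$ is infinite.
\end{lem}

\begin{thm}\label{indep}
Each of the following statements is independent of ZFC.
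\begin{enumerate}
\item[(a)] $E'\emb W$ for every separable Banach lattice $E$.
\item[(b)] $\ell^\infty(\ol W)\emb W$.
\end{enumerate}
More precisely, both follow from CH. In a Cohen model, none of the spaces $\ell^\infty(\ell^1(\om_2))$, $(\ell^1(C[0,1]))'$ and $\ell^\infty(\ol W)$ admits a lattice homomorphism into $\ol W$ which is bounded below.
\end{thm}

\begin{proof}
The spaces in (a) and (b) have cardinality at most $\mathfrak c$, so under CH Corollary \ref{CH} applies.

Now work in a Cohen model, where $\mathfrak c\ge\aleph_2$. The point masses span a copy of $\ell^1(\mathfrak c)$ in $C[0,1]'$. Also $\ell^1(\mathfrak c)\emb X\emb W$: send the unit vector indexed by $t\in[0,1)$ to $Qg$, where $g_{ij}$ is $2^i$ times the indicator of the half-open dyadic interval of length $2^{-i}$ containing $t$. Hence $Z=\ell^\infty(\ell^1(\om_2))$ embeds both in $(\ell^1(C[0,1]))'=\ell^\infty(C[0,1]')$ and in $\ell^\infty(\ol W)$. By Proposition \ref{easy} and scaling, it suffices to rule out a lattice homomorphism $T:Z\to X$ with $\|Tz\|\ge6\|z\|$ for all $z$.

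Regard the elements of $Z$ as functions on $\N\times\om_2$. Let $e_{n\al}$ be the indicator of $\{(n,\al)\}$, and $e_\sigma$ that of the graph of $\sigma:\N\to\om_2$. Choose positive arrays $g^{n\al}$ and $g^\sigma$ representing $Te_{n\al}$ and $Te_\sigma$. Let $U$ be a countable dense subset of $\{u\in L^1:u\ge0,\ \|u\|_1>5\}$, and let $\Delta=\N\times\N\times U$. Since $\|Qg^{n\al}\|\ge6$, there is an infinite set $A_{n\al}\subseteq\Delta$, whose members have distinct first coordinates, such that
\[ i\ge n\quad\text{and}\quad\|g^{n\al}_{ij}-u\|_1<1\qquad\text{for all }(i,j,u)\in A_{n\al}. \]
Define
\[ B_\sigma=\Bigl\{(i,j,u)\in\bigcup_nA_{n\sigma(n)}:\|(u-g^\sigma_{ij})^+\|_1<2\Bigr\}. \]
From $Te_{n\sigma(n)}\le Te_\sigma$ we get $\lim_i\sup_j\|(g^{n\sigma(n)}_{ij}-g^\sigma_{ij})^+\|_1=0$. So $A_{n\sigma(n)}\setminus B_\sigma$ is finite. Let $\sigma$ and $\tau$ be given by Lemma \ref{BK}.

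At most $i$ members of $B_\sigma$ have first coordinate $i$. Thus $B_\sigma\cap B_\tau$ contains triples $(i,j,u)$ with $i$ arbitrarily large. For each of them, the inequality
\[ u\le g^\sigma_{ij}\wedge g^\tau_{ij}+(u-g^\sigma_{ij})^++(u-g^\tau_{ij})^+ \]
gives $\|g^\sigma_{ij}\wedge g^\tau_{ij}\|_1>1$. Therefore $Te_\sigma\wedge Te_\tau\ne0$. This is impossible, since $e_\sigma\wedge e_\tau=0$.
\end{proof}

If exactly $\aleph_2$ Cohen reals are added, then $Z$ has density $\aleph_2=\mathfrak c$. So $\aleph_1$ cannot be replaced by $\aleph_2$ in Theorem \ref{aleph}, even assuming $\mathfrak c=\aleph_2$, and CH cannot be omitted from Corollary \ref{CH}.

\section{Counting measure}

Let $w$ and $\ol w$ be the normed and Banach envelopes of Weak\/$\ell^1$, the space associated with counting measure on a countably infinite set. See Pietsch \cite{Pi} for a study of $\ol w$. Here $\rho\ge\|\cdot\|_\infty$, so $N=\{0\}$ and (\ref{CF}) fails. The errors in (\ref{error}) are no longer null, but they can be removed by passing to a limit in $\ol w$. The result also shows that non-atomicity is needed in Theorem \ref{main}.

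\begin{thm}
$X_d\emb\ol w$. Consequently, every Banach lattice of density at most $\aleph_1$ embeds in $\ol w$, and there is no injective lattice homomorphism from $\ol w$ into $w$.
\end{thm}

\begin{proof}
Take the underlying set to be a disjoint union of copies $\Om_k$ of $\N\times\N$. For $v\in\ell^1$, let $V_kv(\om,s)=v(\om)/s$ on $\Om_k$, and $V_kv=0$ elsewhere. Again $q(V_kv)\le\|v\|_1$. Write $H_n=\sum_{r=1}^n1/r$, and keep the sequence $(i_k,j_k)$ of \S1. Inductively choose integers $n_k$ so large that, with $a_k=-\ln n_k$ and $b_k=a_k+i_k$,
\[ H_{n_k}\ge2^ke^{i_k}\quad\text{and}\quad b_{k+1}\le a_k-k . \]
The intervals $I_k=[a_k,b_k]$ now tend to $-\infty$. Infinite sums below are pointwise. We need two substitutes for Lemma \ref{blocks}.

First, let $n\in\N$. Suppose that each $h_k$ vanishes off $\Om_k$, that $q(h_k)\le C$, and that the non-zero values of $|h_k|$ lie in $[e^{a_k}/n,e^{b_k}]$. Then
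\begin{equation}\label{d1}
q\Bigl(\sum_{k\ge K}h_k\Bigr)\le C(1+2ne^{-K}).
\end{equation}
Indeed, for $0<c<e^{b_K}$, let $m$ be the largest index with $e^{b_m}>c$. The support of $h_k$ has at most $Cne^{-a_k}$ points, so
\[ c\,\#\Bigl\{\Bigl|\sum_{k\ge K}h_k\Bigr|>c\Bigr\}\le C+Cn\sum_{K\le k<m}e^{b_m-a_k}\le C+Cn\sum_{k\ge K}e^{-k}. \]
For larger $c$, the set on the left is empty.

Second, suppose that $c_k\in\{e^{a_k},e^{b_k}\}$, $A_k\subseteq\Om_k$ and $\#A_k\le C/c_k$, where $C>0$. Then
\begin{equation}\label{d2}
\lim_{K\to\infty}\rho\Bigl(\sum_{k\ge K}c_k\chi_{A_k}\Bigr)=0 .
\end{equation}
To prove this, fix $n$. For large $k$, enlarge $A_k$ within $\Om_k$ so that $\#A_k$ is a multiple of $n$ and is at most $2C/c_k$. Split it into sets $A_{k,r}$, $r\in\Z/n\Z$, of equal size. For large $K$ and $1\le l\le n$, let
\[ f_l=\sum_{k\ge K}\sum_{r=1}^n\frac{c_k}r\chi_{A_{k,r+l}} . \]
Each inner sum has quasi-norm at most $2C/n$. By (\ref{d1}), $q(f_l)\le2C(1+2ne^{-K})/n$. Since $\sum_lf_l=H_n\sum_{k\ge K}c_k\chi_{A_k}$, the upper limit in (\ref{d2}) is at most $2C/H_n$. Now let $n\to\infty$.

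For $g\in\ell^\infty(\ell^\infty(\ell^1))$, put $S_kg=P_{I_k}V_kg_{i_kj_k}$ as before. Averaging the cyclic shifts of $(1,1/2,\dots,1/n)$ shows that $\rho(\chi_A)\le n/H_n$ whenever $\#A\le n$. The support of $S_kg$ has at most $\|g\|n_k$ points, and $|S_kg|\le e^{i_k}/n_k$. Hence $\rho(S_kg)\le2^{-k}\lceil\|g\|\rceil$. Together with (\ref{d1}), this shows that
\[ Tg=\lim_{K\to\infty}\sum_{k\ge K}S_kg \]
exists in $\ol w$, and that $\|Tg\|\le\|g\|$. The map $T$ preserves the modulus, and it is linear by (\ref{error}) and (\ref{d2}). If $g_{ij}=0$ for $i>i_0$, then $|S_kg|\le e^{i_0}e^{a_k}\chi_{A_k}$, where $A_k$ is the support of $S_kg$. So $Tg=0$ by (\ref{d2}). Thus $T$ induces a lattice homomorphism of norm at most $1$ from $X_d$ into $\ol w$.

Identifying sequences with step functions on $(0,\infty)$ is linear, and preserves $q$ and each of the functionals $\|P_I(\cdot)\|_1$. Therefore, on Weak\/$\ell^1$, $\rho$ dominates the right side of (\ref{CF}). Let $k\to\infty$ through the indices with $(i_k,j_k)=(i,j)$. For each $t>0$, the sum of $1/s$ over the integers $s\in[te^{-b_k},te^{-a_k}]$ tends to $i$. By Fatou's lemma, $\liminf\|S_kg\|_1/|I_k|\ge\|g_{ij}\|_1$. As in the proof of Theorem \ref{main}, it follows that $\rho(\sum_{k\ge K}S_kg)\ge\|Qg\|$ for every $K$. Hence $\|Tg\|=\|Qg\|$, and $X_d\emb\ol w$.

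The second assertion follows from Theorem \ref{aleph}. In particular, $c_0(\om_1)\emb\ol w$, whereas every disjoint family of non-zero elements of $w$ is countable. This proves the last assertion.
\end{proof}

\end{document}
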